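\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Level spacings of open chaotic systems beyond the Wigner surmise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spacings between the real parts of the resonances of open microwave graphs have been described by a two-level surmise with one effective coupling constant [Allgaier \emph{et al.}, arXiv:1312.4199]. Here the $N$-level random matrix problem is treated without this approximation. First, for broken time-reversal symmetry the large-$N$ distribution is expressed as a Fredholm determinant for arbitrary channel numbers and couplings. With and without this symmetry, weak channels are shown to combine in quadrature rather than additively. Second, Dyson's law for large spacings is extended to open systems. The tail is $\exp[-(c+o(1))s^2]$, with $c$ given by an electrostatic problem. For broken symmetry $c$ is obtained in closed form and depends on the strongest channel alone, so that no single effective channel reproduces the distribution. For preserved symmetry and one nonideal channel, $c$ is enclosed between explicit bounds.
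\end{abstract}
\maketitle

\section{Introduction}

Networks of microwave cables realize quantum graphs \cite{kot99}, and they allow the predictions of random matrix theory to be tested under controlled coupling to the environment. The quantity most readily measured is the distribution $P(s)$ of the spacings between neighboring levels.

For closed systems this distribution is known exactly. At unit mean spacing its tail is $\exp[-(\beta\pi^2/16+o(1))s^2]$, where $\beta=1$ with time-reversal invariance (TRI) and $\beta=2$ without it. Dyson found this law by an electrostatic argument \cite{dys62}. It has since been proved for all $\beta$ \cite{val10}, recently including the constant prefactor \cite{liu26}.

In an open system the levels become complex resonances. Poli \emph{et al.}\ \cite{pol12} calculated the spacing distribution of their real parts for two levels and one channel. They proposed to use it for any number $N$ of levels and $M$ of channels, with the coupling as a fit parameter. Allgaier \emph{et al.}\ \cite{all14} found good agreement with data from microwave graphs. They also argued that, for narrow resonances, two equal channels act as one of twice the strength.

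Exact results concern mainly the resonances in the complex plane (see Ref.~\cite{fyo26} for a review). For $\beta=2$ all correlation functions were derived by Fyodorov and Khoruzhenko \cite{fyo99}, following a conjecture in Ref.~\cite{fyo98}, where the form factor and number variance were discussed. For one channel the joint density is known for all $\beta$ \cite{sto98,kil17}. Spacings of real parts were analyzed by Bothner and Little \cite{bot22} for the weakly non-Hermitian elliptic ensemble, where the perturbation has full rank; the asymptotics of that type of determinant is studied in Ref.~\cite{xu24}. Hole probabilities of planar Coulomb gases have been related to balayage problems \cite{cha23}. To our knowledge, the tail of $P(s)$ has not been determined for a system with finitely many open channels.

The model is introduced in the next section. In Sec.~III the exact distribution for $\beta=2$ and the weak-coupling law for both symmetry classes are derived. Section~IV contains the main result, the extension of Dyson's law to open systems.

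\section{Model}

The closed system is described by an $N\times N$ matrix $U$ from the circular orthogonal ($\beta=1$) or unitary ($\beta=2$) ensemble. A channel with transmission coefficient $T_c$ multiplies one component of the wave by $r_c=\sqrt{1-T_c}$. The resonances are the eigenvalues
\begin{equation}
z_j=e^{2\pi i\xi_j/N},\qquad \xi_j=x_j+iy_j,\qquad |x_j|\le N/2,\quad y_j>0,
\end{equation}
of the resulting contraction $A$. The real parts $x_j$ have unit mean spacing. Let $E_N(s)$ be the probability that none of them lies in $(-s/2,s/2)$. Then $-E_N'(s)$ is the probability that a spacing exceeds $s$, and $E_N''$ is the spacing distribution.

Except in the weak-coupling calculation, we let the couplings fluctuate slightly, as they do in Ref.~\cite{pol12}. Put
\begin{equation}
g_c=2/T_c-1,\qquad v_c=\beta\pi(g_c-1),\qquad b_c=Nv_c/4\pi .
\end{equation}
We take $A=U_1R_1\cdots U_MR_M$ with independent $U_c$ and $R_c={\rm diag}(r_c,1,\dots,1)$. The $r_c^2$ are independent with density $\propto t^{b_c}(1-t)^{\beta N/2-1}$, so that $r_c^2\to1-T_c$ for $N\to\infty$. For $\beta=1$ this ensemble is used with $M=1$ only. The eigenvalue density on the unit disk is proportional to
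\begin{equation}\label{jpd}
\prod_{j<l}|z_j-z_l|^2\prod_{j,l}(1-z_j\bar z_l)^{\beta/2-1}\prod_jw(y_j),\qquad w=e^{-v_1y}*\cdots*e^{-v_My},
\end{equation}
where $*$ denotes convolution on $y>0$. For $M=1$ and $b_1=0$, $A$ has the spectrum of a circular ensemble with one row and column removed. Then Eq.~(\ref{jpd}) is Theorem 1.1 of Ref.~\cite{kil17}, with normalization integral $(2\pi/\beta)^N$. The factor $r_1^{2b_1}=|\det A|^{2b_1}$ supplies $w$. For $\beta=2$ and $M>1$, Eq.~(\ref{jpd}) is the known density for products of truncated unitary matrices \cite{prod}.

We introduce the positive semidefinite kernels
\begin{equation}
L(\xi,\xi')=-\ln|1-z\bar z'|={\rm Re}\sum_{n\ge1}\frac{(z\bar z')^n}{n},\qquad
G(\xi,\xi')=\ln\left|\frac{1-z\bar z'}{z-z'}\right|\ge0 .
\end{equation}
Point sets are identified with their counting measures. We write $L(\nu,\nu')=\iint L\,d\nu\,d\nu'$ and $L(\nu)=L(\nu,\nu)$, and likewise for $G$. A prime on $G$ omits the diagonal terms. In the variables $x_j,y_j$, the density (\ref{jpd}) of a configuration $X$ becomes
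\begin{equation}\label{gas}
Z_N^{-1}e^{-\beta L(X)/2-G'(X)}\prod_j\omega(y_j),\qquad \omega(y)=\frac{(4\pi/N)\,w(y)}{e^{4\pi y/N}-1}\le\frac{w(y)}y .
\end{equation}
Let $Z_m$ and $\langle\cdot\rangle_m$ refer to $m\le N$ points with the same $L$, $G$, and $\omega$, that is, to $m\times m$ matrices with the same $b_c$. Three estimates will be needed, for $T=\max_cT_c<1$. The letter $C$ denotes constants independent of $N$, $m$, and $s$.

The first estimate is
\begin{equation}\label{Z}
mZ_{m-1}/Z_m\le C .
\end{equation}
For $M=1$ it follows from $Z_m=(2N/\beta)^m\Gamma(b_1+1)\Gamma(\beta m/2+1)/\Gamma(b_1+\beta m/2+1)$, which bounds the ratio by $C(m/N)^{1-\beta/2}$. For $\beta=2$, orthogonality of the monomials gives the ratio $(4\pi)^{-1}\prod_c(v_c+4\pi m/N)$.

The second estimate concerns real functions $\varphi$ that are harmonic in the disk and continuous on its closure. With the Dirichlet integral $D(\varphi)=\int|\nabla\varphi|^2$,
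\begin{equation}\label{sub}
\Big\langle e^{\sum_j\varphi(z_j)}\Big\rangle_m\le e^{m\varphi(0)+D(\varphi)/2\pi\beta}.
\end{equation}
For the closed ensembles with $\beta\le2$ this is Corollary 1.3 of Gorbunov \cite{gor25}. To transfer it, note that $A$ has the spectrum of $UR$, with $R$ diagonal and independent of $U$ (for $M>1$, use a singular value decomposition). For a polynomial $f$, ${\rm tr}f(UR)$ is analytic in the entries of $R$. Hence $\sum_j\varphi(z_j)$ is the Poisson average of the same sum for $U\Theta$, over diagonal unitary matrices $\Theta$. The spectrum of $U\Theta$ is distributed like that of $U$, and Jensen's inequality gives Eq.~(\ref{sub}).

The third estimate concerns the mean of a single $y_j$ and the number $n_J$ of real parts in an interval $J$:
\begin{equation}\label{disc}
\langle y\rangle\le C,\qquad \big\langle\big|n_J-|J|\big|\big\rangle\le C(1+|J|)^{1/2}.
\end{equation}
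The first bound follows from $\sum_jy_j=-(N/2\pi)\sum_c\ln r_c$. For the second, replace the indicator of $J$ by a trapezoid $f$ with ramps of unit width, and let $\varphi$ be its harmonic extension. By Eq.~(\ref{sub}), $\sum_j\varphi(z_j)$ has mean $\int f$ and variance at most $C(1+|J|)$. The Poisson formula gives $\int|\varphi(x,y)-f(x)|\,dx\le C[y(1+|J|)]^{1/2}$. Since each $x_j$ is uniformly distributed and independent of $y_j$, the claim follows.

\section{Level-spacing distributions}

For $\beta=2$ and any $0<T_c\le1$, the limit $E(s)=\lim_{N\to\infty}E_N(s)$ is a Fredholm determinant on $L^2(-1,1)$:
\begin{equation}\label{fred}
E(s)=\det(1-{\cal K}_s),\qquad
{\cal K}_s(u,u')=\frac{\sin[\pi s(u-u')/2]}{\pi(u-u')}\prod_{c=1}^M\frac{2\sqrt{(g_c+u)(g_c+u')}}{2g_c+u+u'} .
\end{equation}
The spacing distribution $P=E''$ thus contains no fit parameter. Equation (\ref{fred}) is also obtained by integrating the kernel of Ref.~\cite{fyo99} over the widths, in the manner of Ref.~\cite{bot22}. For $\beta=2$ it therefore applies to the effective Hamiltonian model as well.

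To derive it, apply Andr\'eief's identity to Eq.~(\ref{jpd}) with the orthonormalized monomials. This gives $E_N(s)=\det(1-S)$, where
\begin{equation}\label{S}
S_{jl}=\frac{\sin[\pi s(j-l)/N]}{\pi(j-l)}\prod_c\frac{2\sqrt{(b_c+j)(b_c+l)}}{2b_c+j+l},\qquad 1\le j,l\le N,
\end{equation}
and $0\le S\le1$. With $u=2j/N-1$, the expansion in principal minors converges term by term to the Fredholm series. Hadamard's inequality provides a summable bound, uniformly for bounded complex $s$.

Moreover, $E(s)$ is nondecreasing in each $T_c$. Indeed, lowering $b_c$ to $b_c'$ multiplies $1-S$ entrywise by a matrix of the form $d_jd_l[1+2(b_c-b_c')/(2b_c'+j+l)]$. This matrix is positive semidefinite with unit diagonal, so by Oppenheim's inequality \cite{hor13} the determinant cannot decrease.

Expanding Eq.~(\ref{fred}) to order $s^2$ shows how far the level repulsion is lifted:
\begin{equation}\label{P0}
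P(0)=1-\frac14\int_{-1}^1\!\int_{-1}^1\prod_c\left[1-\frac{(u-u')^2}{(2g_c+u+u')^2}\right]du\,du' .
\end{equation}
For one channel this equals $3-(g+1)^2\ln(1+1/g)-(g-1)^2\ln(1-1/g)$. For two equal channels it equals $1/(3g^2)$.

We turn to weak coupling, now for both $\beta=1$ and $\beta=2$ and any $M\le N$. Take $A=Ue^{-\Gamma}$ with fixed $\Gamma={\rm diag}(\kappa_1,\dots,\kappa_M,0,\dots,0)$, where $\kappa_c=-\frac12\ln(1-T_c)$. Then, for fixed $N\ge2$, $f\in C^3[0,N]$, and $\kappa=\max_c\kappa_c\to0$,
\begin{equation}\label{heat}
\langle f(s)\rangle=\langle f(s)+\sigma^2f''(s)\rangle_{\rm closed}+O(\kappa^3|\ln\kappa|),\qquad
\sigma^2=\frac{N^2\left[\sum_c\kappa_c^2-(\sum_c\kappa_c)^2/N\right]}{2\pi^2(N-1)(\beta N+2)} .
\end{equation}
To leading order, the opening acts like a Gaussian blurring of the spacings with variance $2\sigma^2$.

For the proof, let $x_j(t)$ be the scaled eigenphases of $Ue^{it\Gamma}$. The resonances are the $x_j(i)$, while for real $t$ the distribution of the spectrum does not depend on $t$. Let $\Xi(x)=N^{-1}\sum_jf(s_j)$, where the $s_j$ are the cyclic spacings; this is a Lipschitz function of $x$. Let $\gamma$ be the smallest spacing at $t=0$, so that ${\rm Prob}(\gamma<\epsilon)=O(\epsilon^{\beta+1})$.

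By the Bauer-Fike theorem \cite{hor13} and continuity, the eigenvalues move by $O(\kappa)$ for $|t|\le1$. For a large constant $C_0$, the event $\gamma<C_0\kappa$ thus contributes only $O(\kappa^3)$ to the mean change of $\Xi$. Otherwise the eigenvalues stay in disjoint disks, and are analytic, for $|t|$ up to a constant times $\gamma/\kappa$. Cauchy's estimate gives, for $|t|\le1$,
\[
x_j(t)=x_j+\alpha_jt+\alpha_j't^2+O(\kappa^3/\gamma^2),
\]
with real coefficients $\alpha_j=O(\kappa)$ and $\alpha_j'=O(\kappa^2/\gamma)$. The $\alpha_j'$ cancel in the combination
\[
\Xi({\rm Re}\,x(i))+\tfrac12\Xi(x(1))+\tfrac12\Xi(x(-1))-2\Xi(x)=\frac1{2N}\sum_jf''(s_j)(\alpha_{j+1}-\alpha_j)^2+O(\kappa^3/\gamma^2).
\]
The mean of the left side is $\langle f\rangle-\langle f\rangle_{\rm closed}$. The remainder averages to $O(\kappa^3|\ln\kappa|)$.

Finally, $\alpha_j=(N/2\pi)u_j^\dagger\Gamma u_j$, where the eigenvectors $u_j$ of $U$ are Haar distributed and independent of its spectrum. Conjugation acts irreducibly on the traceless symmetric or Hermitian matrices, a space of dimension $(N-1)(\beta N+2)/2$. Hence the mean of $(u_1^\dagger\Gamma u_1-u_2^\dagger\Gamma u_2)^2$ is $2\,{\rm tr}\,\Gamma_0^2$ divided by this dimension, where $\Gamma_0$ is the traceless part of $\Gamma$. This gives $\langle(\alpha_{j+1}-\alpha_j)^2\rangle=2\sigma^2$ and proves Eq.~(\ref{heat}).

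For $N\gg M$ one has $\sigma^2\simeq\sum_cT_c^2/(8\pi^2\beta)$. To leading order the channels can therefore be replaced by a single one with
\begin{equation}
T_{\rm eff}=\Big(\sum_cT_c^2\Big)^{1/2}.
\end{equation}
For $\beta=2$ the same rule follows at $N=\infty$ by expanding Eq.~(\ref{fred}); in particular, $P(0)\simeq\sum_cT_c^2/24$. A second equal channel thus raises the effective coupling by a factor $\sqrt2$. The factor 2 used in Ref.~\cite{all14} applies to the mean width, but a width common to all resonances does not affect their real parts. The fitted couplings of Ref.~\cite{all14} correspond to factors $1.7\pm0.5$ and $1.8\pm0.6$, which do not distinguish between the two rules.

\section{Large spacings}

For a function $h$ on the half-plane $y>0$ with $D(h)<\infty$, let $\hat h$ be the harmonic extension of its boundary values. Define
\begin{equation}\label{F}
F_\beta(h)=\int_{-1/2}^{1/2}h(x,0)\,dx-Q(h),\qquad Q(h)=\frac{D(h)+(4/\beta-1)D(\hat h)}{8\pi}.
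\end{equation}
With $T=\max_cT_c$ and $v=\min_cv_c=2\beta\pi(1-T)/T$, call $h$ admissible if $h\le vy$ for $|x|>1/2$. Let $c_\beta(T)$ be the supremum of $F_\beta$ over admissible functions. Passing to the positive part does not decrease $F_\beta$. We may therefore assume that $h\ge0$ and that $h(x,0)=0$ for $|x|>1/2$.

The main result holds for $0<T<1$, with $\beta=2$ and any $M$, or with $\beta=1$ and $M=1$. It reads
\begin{equation}\label{main}
\ln E_N(s)=-[c_\beta(T)+o(1)]\,s^2\qquad(s\to\infty,\ N/s\to\infty).
\end{equation}
By convexity of $E_N$, the same holds for the probability that a spacing exceeds $s$. The constant decreases strictly with $T$, starting from Dyson's value $\beta\pi^2/16$ at $T\to0$. In terms of the complete elliptic integrals of modulus $k=T/(2-T)$,
\begin{equation}\label{c2}
c_2=\frac{{\bf E}(k)\left[{\bf E}(k)-(1-k^2){\bf K}(k)\right]}{k^2},\qquad
\frac{c_2}2\le c_1\le\frac{c_2}4+\frac{\pi^2}{32}.
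\end{equation}
For $\beta=2$ the result extends to ideal coupling, $T=1$, where $\ln E(s)\sim-s^2$.

The mechanism is that resonances expelled from a long interval can move up along its edges, at the cost $v$ per unit of $y$. We prove an upper and a lower bound, show that they coincide, and then evaluate the constant. Smearing of point charges and the use of Jensen's inequality are standard devices for Coulomb gases \cite{ser24}. The additional task here is to keep all errors independent of $N$.

\emph{Upper bound.} It suffices to use Lipschitz functions $h\ge0$ of compact support such that, for some $\epsilon>0$, $h\le(1-\epsilon)vy$ for $|x|>1/2-\epsilon/4$. To see this, first cut off a given $h$ at a large radius. This changes it little in the Dirichlet norm, because $h$ vanishes at both ends of large semicircles, so that $\int_{|\xi|>1}h^2/|\xi|^2\le D(h)$. Next replace it by $(1-\epsilon)^2h(\xi/(1-\epsilon))$. Finally, mollify its even extension on a scale $\delta<\epsilon/4$, subtract $v\delta$, and take the positive part.

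Put $h_s(\xi)=s\,h(\xi/s)$, and let $\varphi\ge0$ be the harmonic function on the disk with the same boundary values. Then $N\varphi(0)=s^2\int h(x,0)\,dx$ and $D(\varphi)=s^2[D(\hat h)+o(1)]$. On the allowed region $\Omega=\{|x|\ge s/2\}$, the Poisson formula gives $\varphi\le Cs^2y/x^2$.

For each resonance we use $1_\Omega\le e^{-\varphi}+\varphi1_\Omega$ and expand the product. Let $X$ be the set of $m$ points that take the second term, and $O$ the set of the others. Dropping $G(X,O)\ge0$ in Eq.~(\ref{gas}) and using Eq.~(\ref{Z}), we get
\[
E_N(s)\le\sum_m\frac{C^m}{m!}\int_{\Omega^m}e^{-\beta L(X)/2-G'(X)}\Big\langle e^{-\sum_O[\varphi+\beta L(X,\cdot)]}\Big\rangle_{N-m}\prod_X\varphi\,\omega\,dx\,dy .
\]
The power series of $L$ shows that
\[
\frac{D(\varphi+\beta L(X,\cdot))}{2\pi\beta}=\frac{D(\varphi)}{2\pi\beta}+\sum_X[\varphi-\varphi(0)]+\frac\beta2L(X).
\]
When Eq.~(\ref{sub}) is applied, $L(X)$ therefore cancels exactly, leaving
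\begin{equation}\label{up}
E_N(s)\le e^{-N\varphi(0)+D(\varphi)/2\pi\beta}\sum_m\frac{C^m}{m!}\int_{\Omega^m}e^{-G'(X)}\prod_X\varphi\,e^{\varphi}\omega\,dx\,dy .
\end{equation}

Now spread each point of $X$ uniformly over a circle of radius $\rho=\min(1,y/2)$, obtaining a measure $\nu$. Since $G$ is superharmonic, $G'(X)$ is at least $G(\nu)$ minus the self-energies of the circles. Each of these equals $\ln[N\sinh(2\pi y/N)/\pi\rho]$, and its exponential times $\omega$ is at most $2w/\rho$.

The function $\psi=\varphi-h_s$ vanishes on the boundary, and $G$ is the Green function. Hence $G(\nu)\ge\int\psi\,d\nu-D(\psi)/8\pi$. Here $D(\psi)=D(h_s)-D(\varphi)$, and $\int\psi\,d\nu\ge\sum_X\psi-Cm$ because $\varphi$ is harmonic and $h_s$ is Lipschitz. The sum in Eq.~(\ref{up}) is thus at most
\[
\exp\left[\frac{D(\psi)}{8\pi}+C\int_\Omega\frac{\varphi\,e^{h_s}w}{\rho}\,dx\,dy\right].
\]
On $\Omega$ we have $e^{h_s}w\le(1+y)^{M-1}e^{-\epsilon vy}$, so the integral is $O(s)$. Altogether,
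\begin{equation}\label{upper}
\ln E_N(s)\le-s^2F_\beta(h)+o(s^2).
\end{equation}

\emph{Lower bound.} Fix $a>1/2$ and a bounded density $\mu$ of mass $2a$, with compact support in $\Omega_a=\{1/2<|x|<a,\ y>0\}$. Let $\lambda_a$ be the Lebesgue measure on $[-a,a]$, and put
\begin{equation}
{\cal I}(\mu)=\frac\beta2L_\infty(\mu-\lambda_a)+G_\infty(\mu)+v\int y\,d\mu ,
\end{equation}
with kernels $L_\infty=-\ln|\xi-\bar\xi'|$ and $G_\infty=\ln|(\xi-\bar\xi')/(\xi-\xi')|$. We show that
\begin{equation}\label{lower}
\ln E_N(s)\ge-s^2{\cal I}(\mu)-o(s^2).
\end{equation}

We condition on the set $O$ of points outside the window $|x|<as$. Let $n=N-|O|$. For $x$ outside the window put $d=|x|-as$ and $\zeta(d)=s/[(1+d)(s+d)]$. Let $\Delta(x)$ be the number of real parts between $x$ and the nearer edge of the window, minus $d$. By Eq.~(\ref{disc}), the quantity
\[
Y=1+|n-2as|+\sum_Oy_j\zeta(d_j)+\int_{|x|>as}|\Delta(x)|\,\zeta(d)\,dx
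\]
has mean $O(\sqrt s)$. So $Y\le C\sqrt s$ with probability at least $1/2$, and we fix such an $O$.

Let $\lambda$ be the uniform measure of mass $n$ on $[-as,as]$, and let $\Phi(\xi)=L(\xi,O+\lambda)$. For $\xi$ in the window with $y\ge1$,
\begin{equation}\label{osc}
|\Phi(\xi)-\Phi(is)|\le CY(1+y/s).
\end{equation}
Indeed, put $\chi=L(\xi,\cdot)-L(is,\cdot)$, whose integral over the whole boundary vanishes. Then
\[
\Phi(\xi)-\Phi(is)=\sum_O[\chi(\xi_j)-\chi(x_j)]+\Big[\sum_O\chi(x_j)-\int_{|x|>as}\chi\,dx\Big]+\frac{n-2as}{2as}\int_{-as}^{as}\chi\,dx .
\]
Direct differentiation gives $|\nabla\chi|\le C(1+y/s)\zeta(d)$ outside the window. This bounds the first term and, after an integration by parts, the second; the boundary term at $|x|=N/2$ is $O(|n-2as|)$. In the third term, the mean of $|\chi|$ over $[-as,as]$ is at most $C(1+y/s)$.

Given $O$, the configuration $X$ of the $n$ inner points has the weight
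\[
e^{-\beta L(X+O)/2-G'(X)-2G(X,O)}\prod_X\omega .
\]
We compare its integrals with and without the gap condition. In both we use the identity
\begin{equation}\label{split}
\frac\beta2L(X+O)=\Lambda+\beta\sum_X[\Phi-\Phi(is)]+\frac\beta2L(X-\lambda),
\end{equation}
where $\Lambda$ depends on $O$ only.

Without the gap condition, drop the $G$ terms and shift the points of $X$ by $i$. For $|z|\le1$ and $0<t\le1$ one has $|1-tz|^2\ge t|1-z|^2$. Thus shifting one argument raises $L$ by at most $\pi/N$, and the off-diagonal terms increase by $O(n)$ in total. Each diagonal term yields a factor of at most $C\min(1,y)^{\beta/2}$. Apply Eqs.~(\ref{osc}) and (\ref{split}) to the shifted points, and drop the last term of Eq.~(\ref{split}), which is nonnegative. The integral is at most
\[
e^{-\Lambda}\left[Cs\int_0^\infty e^{CY(1+y/s)}\min(1,y)^{\beta/2}\,\frac{w(y)}y\,dy\right]^n\le e^{-\Lambda+Cs^{3/2}} .
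\]

With the gap condition, apply Jensen's inequality, drawing the $n$ points independently from the density $\mu(\xi/s)/(2as^2)$. Such configurations have the required gap. The entropy term is $O(s\ln s)$, and the $\Phi$ term is $O(s^{3/2})$. The points keep a distance of order $s$ from the edges of the window. Therefore the formula
\[
2G=\ln\left[1+\frac{(1-|z|^2)(1-|z'|^2)}{|z-z'|^2}\right]
\]
gives $G(X,O)\le CnY=O(s^{3/2})$.

On the scale $s\ll N$, the kernels $G$ and $L$ converge to $G_\infty$ and $L_\infty$, the latter up to a constant that drops out because $X-\lambda$ is neutral. Also, $\ln\omega=-vy+O(\ln s)$ for these points. The mean of $\beta L(X-\lambda)/2+G'(X)-\sum_X\ln\omega$ is hence $s^2{\cal I}(\mu)+o(s^2)$. Taking the ratio of the two integrals proves Eq.~(\ref{lower}).

\emph{Equality of the bounds.} Let $e_a\ge0$ be the infimum of ${\cal I}$ at fixed $a$. To each $\mu$ we associate the potential
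\[
h=-\beta L_\infty(\cdot,\mu-\lambda_a)-2G_\infty(\cdot,\mu).
\]
By Green's formula, $Q(h)$ is the quadratic part of ${\cal I}(\mu)$. The parallelogram law then shows that the potentials of a minimizing sequence $\mu_j$ converge in the Dirichlet norm, modulo constants, to a function $h_a$. Insert $(1-t)\mu_j+t\mu$ into ${\cal I}\ge e_a$, and let $j\to\infty$ and then $t\to0$. This gives, for every $\mu$,
\[
\int_{-a}^ah_a(x,0)\,dx-Q(h_a)-\int(h_a-vy)\,d\mu\ge e_a .
\]

In particular, $h_a-vy$ is essentially bounded above on $\Omega_a$. We fix the constant so that its essential supremum is zero, and let $\mu$ concentrate where the supremum is approached. The positive part $h_a^+$ then satisfies $h_a^+\le vy$ on $\Omega_a$ and $F_\beta(h_a^+)\ge e_a$.

By the trace and Poincar\'e inequalities, $D(h_a^+)$ stays bounded as $a\to\infty$. A weak limit is admissible, and $F_\beta$ is weakly upper semicontinuous. Hence $c_\beta\ge\inf_ae_a$. Together with Eqs.~(\ref{upper}) and (\ref{lower}), this proves Eq.~(\ref{main}).

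\emph{Dependence on the coupling.} If only the boundary condition is imposed, the maximizer of $F_\beta$ is $h_0=\beta\pi({\rm Re}\sqrt{1/4-\xi^2}-y)$, with value $\beta\pi^2/16$. This function is a limit of functions admissible for large $v$. It grows like $\sqrt y$ above $x=\pm1/2$, and so lies outside the closed admissible set for every finite $v$. As a function of $v$, $c_\beta$ is thus concave, nondecreasing, and always below its limit $\beta\pi^2/16$. It is therefore strictly increasing in $v$.

At given $T$, $h$ is admissible for $\beta=2$ exactly when $h/2$ is admissible for $\beta=1$. From $D(\hat h)\le D(h)$ we obtain
\[
\tfrac12F_2(h)\le F_1(h/2)=\tfrac14F_2(h)+\tfrac14F_2(\hat h).
\]
Since $F_2(\hat h)\le\pi^2/8$, the bounds in Eq.~(\ref{c2}) follow.

\emph{Evaluation of $c_2$.} Extend $h$ harmonically to $y<0$, so that $8\pi Q$ is the Dirichlet integral over the whole plane. Put $g=1/k$, $p=g-1$, and $q=g+1$; then $v=2\pi p$. Define
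\[
W(u)=\sqrt{(p^2-u^2)(q^2-u^2)},\qquad I_n=\int_0^\infty\frac{t^{2n}\,dt}{W(it)^3},\qquad \tau=\frac{I_1}{I_0}.
\]
On the first quadrant of the $u$ plane consider the Schwarz-Christoffel map
\begin{equation}\label{SC}
\xi(u)=\frac12+B\int_0^u\frac{u'^2+\tau}{W(u')^3}\,du',\qquad B=\frac{p^2q^2(q^2-p^2)^2I_0}{\pi}.
\end{equation}
The choice of $\tau$ gives $\xi(i\infty)=1/2$. The imaginary $u$ axis is thus mapped onto the two sides of a vertical slit rising from $1/2$. The intervals $(0,p)$ and $(q,\infty)$ are mapped onto the upper and lower sides of $[1/2,\infty)$. The interval $(p,q)$ is mapped onto a vertical line.

The choice of $B$ places this line at $x=0$. To check this, let
\[
\Pi=\int_0^p\frac{du}W=\frac{{\bf K}(p/q)}q,\qquad \Pi'=\int_0^\infty\frac{dt}{W(it)}=\frac{{\bf K}'(p/q)}q,\qquad {\cal D}=(p^2+\tau)\partial_{p^2}-(q^2+\tau)\partial_{q^2}.
\]
The integrand in Eq.~(\ref{SC}) is $-2{\cal D}W^{-1}/(q^2-p^2)$. Hence ${\cal D}\Pi'=0$, and the line lies at $x=1/2-2B{\cal D}\Pi/(q^2-p^2)$. Legendre's relation and direct differentiation give, respectively,
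\[
\frac{\partial(\Pi,\Pi')}{\partial(p^2,q^2)}=-\frac{\pi}{8p^2q^2(q^2-p^2)},\qquad(\partial_{p^2}-\partial_{q^2})\Pi'=-\frac{(q^2-p^2)I_0}2 .
\]
Eliminating $\tau$ yields ${\cal D}\Pi=\pi/[4p^2q^2(q^2-p^2)I_0]$, as required. By the argument principle, Eq.~(\ref{SC}) maps the quadrant conformally onto the right half-plane minus the two slits.

On this domain define a harmonic function $V$ by
\[
\partial_xV=-2\pi\,{\rm Im}\,u,\qquad\partial_yV=2\pi(g-{\rm Re}\,u),\qquad V(1/2,0)=0 .
\]
It vanishes on both sides of the horizontal slit and equals $2\pi gy$ on both sides of the vertical one. It extends evenly across $x=0$. Put $h_*=V-2\pi|y|$. Its gradient is $O(|\xi|^{-2})$ at infinity and has only an inverse cube root singularity at the corners, so its Dirichlet integral is finite. Since $\partial_yV\le2\pi g$, the function $h_*$ is admissible.

On the vertical slits, $\nabla^2h_*=4\pi\mu_*$ with $\mu_*\ge0$, because ${\rm Im}\,u$ is larger on the side facing the gap. For $f$ vanishing on the horizontal slits, Green's formula gives
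\begin{equation}\label{EL}
\frac1{4\pi}\int\nabla h_*\cdot\nabla f=\int_{-1/2}^{1/2}f(x,0)\,dx-\int f\,d\mu_* .
\end{equation}
By concavity, every admissible $h$ of the class used in the upper bound obeys
\[
F_2(h)-F_2(h_*)\le\int(h-vy)\,d\mu_*\le0 .
\]
So $c_2=F_2(h_*)$, and Eq.~(\ref{EL}) with $f=h_*$ gives
\[
c_2=\frac12\int h_*(x,0)\,dx+\pi p\int y\,d\mu_* .
\]

Both integrals can be read off from the far field $h_*(0,\pm y)\simeq A_\pm/y$. The Poisson and Green representations give $A_-=\pi^{-1}\int h_*(x,0)\,dx$ and $A_+=A_--4\int y\,d\mu_*$. Expanding Eq.~(\ref{SC}) at $u=p$ and $u=q$ gives
\[
A_+=\frac{\pi B^2(p^2+\tau)^2}{p^3(q^2-p^2)^3},\qquad A_-=\frac{\pi B^2(q^2+\tau)^2}{q^3(q^2-p^2)^3}.
\]
Therefore
\[
c_2=\frac\pi4(qA_--pA_+)=4g^2p^2q^2(pqI_0+I_1)(pqI_0-I_1).
\]
The substitution $t-pq/t=2g\cot\theta$ turns the last two factors into
\[
pqI_0+I_1=\frac{{\bf E}(k)}{2gpq},\qquad pqI_0-I_1=\frac1{2gpq}\int_0^{\pi/2}\frac{\cos^2\theta\,d\theta}{\sqrt{1-k^2\sin^2\theta}} .
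\]
The remaining integral equals $[{\bf E}-(1-k^2){\bf K}]/k^2$, which proves Eq.~(\ref{c2}).

\emph{Ideal coupling.} Let $\beta=2$ and $T=1$. The monotonicity shown in Sec.~III bounds $E(s)$ from below by its value for slightly smaller couplings. Since $0\le{\cal K}_s\le1$, restricting ${\cal K}_s$ to $(-1+2\delta,1)$ bounds it from above. After a linear change of variable, the restricted kernel is again of the form (\ref{fred}), with $s$ replaced by $(1-\delta)s$ and $g_c$ by $(g_c+\delta)/(1-\delta)>1$. As $c_2\to1$ for $k\to1$, we conclude that $\ln E(s)\sim-s^2$.

These results rule out an exact effective coupling. For $\beta=2$, a single channel that reproduces the tail must have $T_{\rm eff}=\max_cT_c$, because $c_2$ is strictly monotonic. By Eq.~(\ref{P0}), every further channel strictly increases $P(0)$. Hence, for $M\ge2$, the spacing distribution differs from that of every one-channel system.

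A lead attached through a T junction, as in Ref.~\cite{all14}, has the direct reflection amplitude $-1/3$. This gives $T=8/9$ and $k=4/5$. Table~\ref{tab} lists the corresponding values.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & Closed & One channel & Two channels\\\hline
$P(0)$, $\beta=2$ & 0 & 0.125 & 0.213\\
$c_2$ & 1.234 & 1.113 & 1.113\\
$c_1$ & 0.617 & between 0.556 and 0.587 & not determined\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Large-$N$ values from Eqs.~(\ref{P0}) and (\ref{c2}) for channels coupled through T junctions.}
\end{table}

\section{Conclusions}

For broken TRI, the two-level surmise has been replaced by an exact distribution, whose value at zero and whose tail constant are explicit for all channel numbers and couplings. The tail constant falls from $\pi^2/8$ to 1 as the strongest channel is opened, whereas small spacings depend on all channels. With TRI, the tail for one nonideal channel is given by the same variational principle. In both symmetry classes weak channels combine in quadrature.

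Some questions remain open for systems with TRI. We have no closed form for the full distribution or for $c_1$, and the tail has not been derived for several channels or for $T=1$. The remainder in Eq.~(\ref{heat}) has been bounded at fixed $N$ only. All results refer to random matrix ensembles, and how closely a graph with few bonds follows them has to be decided by experiment.

\end{document}
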